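\documentclass[12pt,letterpaper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Isolated Singularities of the $O(3)$ Non-linear Sigma Model and Their Pohlmeyer Counterparts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Pohlmeyer reduction maps the merons and the elliptic solutions of the Euclidean $O(3)$ sigma model to simple solutions of the sinh-Gordon equation, and it does not apply to instantons. We study the correspondence for arbitrary solutions with an isolated singularity, assuming neither symmetry nor a growth bound. When $T_{zz}$ behaves as $z^{k-2}$ with $k\geq1$, so that it lacks the double pole of a meron, we prove that the action outside radius $r$, divided by $\ln^2 r$, converges to $2kN^2/(\pi g^2)$, where $N$ is a non-negative integer or infinite. The singularity is removable exactly when $N=0$. For finite $N\geq1$, the rescaled sinh-Gordon counterpart approaches a triangular wave with $N$ teeth at most scales. For every even $k$, we construct solutions that realize every such $N$. On the plane with finitely many singular points, it follows that solutions with sub-logarithmic action are self-dual, and that the reduction is finite-to-one on all other solutions with action $o(\ln^2 r)$.}

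\keywords{Merons, Pohlmeyer Reduction, Isolated Singularities}

\begin{document}
\maketitle

\section{Introduction}

Merons \cite{Gross} are the best known singular solutions of the Euclidean $O(3)$ non-linear sigma model. Their action diverges logarithmically, and their stress-energy tensor has a double pole at each singular point. The elliptic solutions \cite{Abbott}, which connect a meron to an instanton, share both properties. Finite action solutions are much more rigid. Their isolated singularities are removable \cite{SU}, and on the whole plane they are instantons or anti-instantons \cite{BP,Woo,GRSB}.

Pohlmeyer reduction \cite{Pohlmeyer} relates the model to the sinh-Gordon equation. The counterparts of these three families were determined by Pastras \cite{Pastras}. Instantons have none, merons are mapped to the vacuum, and the elliptic solutions are mapped two to one onto solutions that depend on a single variable. The Lorentzian elliptic solutions were later treated in \cite{KMP}. All these results concern explicit families. They do not tell us which other singularities exist, how much action these cost, or what their counterparts are.

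The general results known to us require finiteness or smallness. Wang \cite{Wang} extended the removability theorem of \cite{SU}, for any compact target, to solutions with $|\nabla X|\leq\varepsilon_0/|z|$, with $\varepsilon_0$ small, provided that the real part of the double pole coefficient of $T_{zz}$ vanishes. On the side of the reduced theory, the quantization results for the sinh-Gordon equation \cite{JWYZ,JWY} concern sequences of solutions with bounded mass.

In this paper we use the reduction to study a singularity of arbitrary strength. Let $S(r)$ be the action outside radius $r$. Our main result is that, if $T_{zz}=cz^{k-2}(1+O(z))$ with $c\neq0$ and $k\geq1$, then
\begin{equation}
\lim_{r\to0}\frac{S(r)}{\ln^2r}=\frac{2k}{\pi g^2}\,N^2,\qquad N\in\{0,1,2,\dots,\infty\},
\label{main}
\end{equation}
and that $N=0$ if and only if the singularity is removable. The existence of the limit is part of the statement. For even $k$, we show that every finite $N\geq1$ occurs. These solutions form a class of singular solutions different from merons and elliptic solutions: their stress-energy tensor is regular, and may even be constant.

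Several ideas of the proof have precedents. The basic identity is the Pohozaev identity, as used in \cite{JWYZ}. Passing to the limit in a stress-energy tensor when the number of vortices diverges is familiar from Ginzburg--Landau theory \cite{SS,Rodiac}. Solutions of the Liouville equation that concentrate on curves, as a parameter tends to zero, were built in \cite{KPV}. Our construction follows the scheme of a priori bounds and fixed point index of \cite{FLN}.

The paper is arranged as follows. Section \ref{sec:model} recalls the model, and section \ref{sec:reduction} performs the reduction near a singular point. In section \ref{sec:quant} we prove \eqref{main} and find the shape of the counterparts. In section \ref{sec:constr} we construct the new solutions, and in section \ref{sec:global} we draw the consequences for solutions on the whole plane. Section \ref{sec:disc} discusses the results. An appendix states the standard theorems that we use.

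\section{The Euclidean $O(3)$ Non-linear Sigma Model}
\label{sec:model}

\subsection{The Model}

The field $X$ is a unit vector in $\mathbb R^3$, and its action is $S=\frac1{2g^2}\int|\nabla X|^2d^2x$. By a solution we mean a smooth map that obeys
\begin{equation}
\partial\bar\partial X+(\partial X\cdot\bar\partial X)X=0 .
\label{eom}
\end{equation}
The function
\begin{equation}
Q=g^2T_{zz}=\partial X\cdot\partial X
\end{equation}
is holomorphic, and $Q\,dz^2$ does not depend on the conformal coordinate. It vanishes identically exactly when the stereographic projection of $X$ is meromorphic in $z$ or in $\bar z$. We call such solutions \emph{self-dual}, for either orientation. They include the instantons and have no Pohlmeyer counterpart.

\subsection{Singular Solutions}

Consider a solution on $0<|z|\leq r_1$ that is not self-dual, and let
\begin{equation}
A(r)=g^2S(r)=\frac12\int_{r<|z|<r_1}|\nabla X|^2d^2x .
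\end{equation}
We have $\frac12|\nabla X|^2=2\,\partial X\cdot\bar\partial X\geq2|Q|$. If $c_j$ is the Laurent coefficient of $z^{-j}$ in $Q$, Cauchy's estimate gives
\begin{equation}
A(r)\geq4\pi|c_j|\int_r^{r_1}s^{1-j}ds .
\label{cauchy}
\end{equation}
Thus, a pole of order at least three, or an essential singularity, costs an action at least of order $1/r$. A double pole costs at least $4\pi|c_2|\ln(r_1/r)$.

The meron has $Q=-1/(4z^2)$ and saturates the last bound. The elliptic solutions have $Q=E/(8z^2)$, where $E$ is the energy of an auxiliary pendulum \cite{Pastras}. Their action is also logarithmic, with a coefficient that tends to zero in the instanton limit $E\to0$.

The remaining case is
\begin{equation}
Q=c\,z^{k-2}\left(1+O(z)\right),\qquad c\neq0,\quad k\geq1 .
\label{regular}
\end{equation}
Here $Q$ is integrable, and \eqref{cauchy} says nothing about the divergence of the action. This is the case for which we need the reduced theory.

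\section{Reduction of the Model Near a Singular Point}
\label{sec:reduction}

\subsection{The Moving Frame}

We recall the reduction in a form that also inverts it. Where $Q\neq0$, choose a coordinate $\zeta=x+iy$ with $Q\,dz^2=\frac14d\zeta^2$. Then $X_x\cdot X_y=0$ and $|X_x|^2-|X_y|^2=1$. With $e_1=X_x/|X_x|$ and $e_2=X\times e_1$, there is a unique smooth function $\varphi$ such that
\begin{equation}
X_x=\cosh\tfrac\varphi2\;e_1,\qquad X_y=\sinh\tfrac\varphi2\;e_2 .
\end{equation}
Put $\omega=e_2\cdot de_1$. The $e_2$ components of $X_{xy}=X_{yx}$ and of \eqref{eom} determine $\omega$, and we obtain
\begin{gather}
dX=\eta_1e_1+\eta_2e_2,\qquad de_1=-\eta_1X+\omega e_2,\qquad de_2=-\eta_2X-\omega e_1,
\label{frame}\\
\eta_1=\cosh\tfrac\varphi2\,dx,\qquad\eta_2=\sinh\tfrac\varphi2\,dy,\qquad\omega=\tfrac12(\varphi_xdy-\varphi_ydx).
\notag
\end{gather}
Two of the three compatibility conditions of \eqref{frame} hold identically. The third, $d\omega=-\eta_1\wedge\eta_2$, reads $\varphi_{xx}+\varphi_{yy}+\sinh\varphi=0$. In an arbitrary conformal coordinate $x_0+ix_1$,
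\begin{equation}
\Delta\varphi+4|Q|\sinh\varphi=0,\quad
\tfrac12|\nabla X|^2=2|Q|\cosh\varphi,\quad
X\cdot(\partial_0X\times\partial_1X)=2|Q|\sinh\varphi .
\label{dict}
\end{equation}
The last formula shows that $\varphi$ is single-valued. It is the Pohlmeyer field of \cite{Pastras}, with its sign fixed by the topological charge density.

Conversely, let $\varphi$ solve the sinh-Gordon equation on a simply connected domain. Then \eqref{frame} has a solution among positively oriented orthonormal frames, unique up to a rotation. The components of $X_{xx}+X_{yy}$ along $e_1$ and $e_2$ vanish by \eqref{frame}, so $X$ solves \eqref{eom}.

\subsection{The Reduced Theory on the Half-Cylinder}

Assume \eqref{regular}. A primitive of $\sqrt Q\,dz$ equals $z^{k/2}$ times a non-vanishing holomorphic function. Hence there is a local coordinate $z'$ at the origin in which $Q\,dz^2=\frac14z'^{\,k-2}dz'^2$. Setting $z'=e^{-w}$ and $w=t+i\theta$, we get $d\zeta=e^{-kw/2}dw$ and
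\begin{equation}
\varphi_{tt}+\varphi_{\theta\theta}+e^{-kt}\sinh\varphi=0,\qquad t\geq t_0,\quad\theta\in S^1=\mathbb R/2\pi\mathbb Z .
\label{shg}
\end{equation}
In the study of \eqref{shg}, $k$ may be any positive real number. We write $\oint$ for $\int_0^{2\pi}d\theta$ and define
\begin{equation}
\sigma=e^{-kt}\cosh\varphi,\qquad M(t)=\int_{t_0}^t\oint\sigma .
\end{equation}
Notice that $|\Delta\varphi|\leq\sigma$. By \eqref{dict}, and since $|z'|$ is comparable to $|z|$,
\begin{equation}
M\left(\ln\tfrac1r-C\right)-C\leq2A(r)\leq M\left(\ln\tfrac1r+C\right)+C .
\label{AM}
\end{equation}

The reduced theory has its own stress-energy tensor. Its integrals over a circle are
\begin{equation}
H(t)=\oint\left(\tfrac12\varphi_\theta^2-\tfrac12\varphi_t^2-\sigma\right),\qquad P=\oint\varphi_t\varphi_\theta .
\end{equation}
Differentiating and using \eqref{shg}, we find that $P$ is constant and that
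\begin{equation}
H'=kM' .
\label{poho}
\end{equation}
So the action is measured by $H$. With $\partial=\partial_w$, the local form of these identities is
\begin{equation}
\bar\partial\,(\partial\varphi)^2=-\tfrac12\left(\partial\sigma+\tfrac k2\sigma\right),\qquad
\oint(\partial\varphi)^2=-\tfrac12\left(H+M'+iP\right).
\label{stress}
\end{equation}

\section{The Singular Solutions in the Reduced Formulation}
\label{sec:quant}

Throughout this section $\varphi$ is an arbitrary smooth solution of \eqref{shg}, and $\|\cdot\|$ is the $L^2$ norm in $\theta$ at fixed $t$. The triangular wave of unit amplitude is
\begin{equation}
\Lambda(\theta)=\tfrac2\pi\arcsin(\sin\theta).
\end{equation}

\subsection{The Angular Derivative}

We first bound $\varphi_\theta$ by the mass $M$. Let $\gamma(t)=\left(4\pi(e^{2|t|}-1)\right)^{-1/2}$. This function is integrable at the origin and decays as $e^{-|t|}$.

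\begin{lemma}
\label{lem:ang}
For large $a$ and $|t-a|\leq\sqrt a/2$,
\begin{equation}
\|\varphi_\theta(t)\|\leq\int_{|s-a|\leq\sqrt a}\gamma(t-s)\,dM(s)
+Ce^{-\sqrt a/2}\left[a+\ln\left(1+M(a+\sqrt a)\right)\right].
\label{ang}
\end{equation}
Moreover, $M$ is unbounded if and only if $H(t)>0$ for some $t$.
\end{lemma}

\begin{proof}
A compactly supported smooth function $v$ on $\mathbb R\times S^1$ obeys $v_\theta=\Gamma*\Delta v$, where
\[
\Gamma(t,\theta)=\frac1{2\pi}\sum_{j\geq1}e^{-j|t|}\sin j\theta,\qquad\|\Gamma(t)\|=\gamma(t).
\]
Take $v=\chi\varphi$, where $\chi(s)$ is a cutoff supported in $|s-a|<\sqrt a$ and equal to one for $|s-a|\leq\sqrt a-1$. Then
\[
\Delta v=\chi\Delta\varphi+2(\chi'\varphi)_s-\chi''\varphi .
\]
By Minkowski's inequality and $|\Delta\varphi|\leq\sigma$, the first term contributes at most the integral in \eqref{ang}.

For the other two terms, use $|\Gamma|+|\Gamma_t|\leq Ce^{-|t|}$ for $|t|\geq1$. They contribute at most $Ce^{-\sqrt a/2}$ times the $L^1$ norm of $\varphi$ on the support of $\chi'$. By Jensen's inequality, the mean $\mu$ of $|\varphi|$ on $(s,s+1)\times S^1$ obeys $\cosh\mu\leq e^{k(s+1)}M(s+1)/2\pi$. This proves \eqref{ang}.

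If $M$ is bounded, \eqref{ang} gives $\int_a^{a+1}\|\varphi_\theta\|\,dt\to0$. Since $H$ is increasing and $H\leq\frac12\|\varphi_\theta\|^2$, it follows that $H\leq0$ everywhere. If $M$ is unbounded, then $H\to+\infty$ by \eqref{poho}.
\end{proof}

\subsection{The Limit of the Rescaled Field}

Assume from now on that $M$ is unbounded. For large $t$, define $B(t)>0$ by
\begin{equation}
H=\frac{4k^2}\pi B^2,\qquad\text{so that}\qquad M=\frac{4k}\pi B^2+\text{const}.
\label{B}
\end{equation}
The function $B$ increases to infinity. Our goal is to show that $B(t)/t$ tends to a positive integer or to infinity. We call a point $a$ \emph{$K$-regular} if
\begin{equation}
B(a)\leq Ka\qquad\text{and}\qquad|B(s)-B(a)|\leq Ke^{|s-a|/8}\quad\text{for }|s-a|\leq\sqrt a .
\end{equation}

\begin{lemma}
\label{lem:limit}
Let $a_n\to\infty$ be $K$-regular points with $B(a_n)/a_n\to b\geq0$. After passing to a subsequence, there is an integer $\nu\geq\max(1,b)$ such that
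\begin{equation}
\liminf_n\left[B(a_n+1)-B(a_n)\right]\geq\nu .
\end{equation}
If $\nu=b$, then $\varphi(a_n+t,\theta)/a_n$ converges in $L^1_{\rm loc}$ to $k\Lambda(\nu(\theta-\theta_0))$ for some $\theta_0$.
\end{lemma}

\begin{proof}
Put $\beta_n=2kB(a_n)/\pi$, so that $H(a_n)=\pi\beta_n^2$ and $\beta_n\to\infty$. Define
\[
u_n(t,\theta)=\varphi(a_n+t,\theta)/\beta_n,\qquad Z_j=(j,j+1)\times S^1 .
\]

\emph{Compactness.} By \eqref{B} and $K$-regularity,
\begin{equation}
|M(s)-M(a_n)|\leq C\beta_ne^{|s-a_n|/4}\qquad\text{for }|s-a_n|\leq\sqrt{a_n}.
\label{mass}
\end{equation}
In particular, the last term of \eqref{ang} tends to zero for $a=a_n$. Since $H>0$, we also have $\|\varphi_t\|\leq\|\varphi_\theta\|$. Integrating \eqref{ang} in $t$, we obtain for each integer $j$ and all large $n$
\begin{equation}
\int_{Z_j}|\Delta u_n|\leq Ce^{|j|/4},\qquad
\int_{Z_j}|\nabla u_n|\leq C\sum_ie^{-|i-j|}e^{|i|/4}+o(1)\leq C'e^{|j|/4}.
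\label{bounds}
\end{equation}
By Poincar\'e's inequality and (A1), there are constants $c_n$ such that a subsequence of $u_n-c_n$ converges in $W^{1,1}_{\rm loc}(\mathbb R\times S^1)$ to a function $u$.

\emph{The limit of the stress-energy tensor.} By \eqref{stress},
\[
\bar\partial(\partial u_n)^2=\partial\epsilon_n+\tfrac k2\epsilon_n,\qquad\epsilon_n=-\sigma(a_n+t,\theta)/(2\beta_n^2),
\]
and $\epsilon_n\to0$ in $L^1_{\rm loc}$ by \eqref{mass}. Fix a small disc $D$ and a cutoff $\chi$ equal to one on $D$. With $\mathcal T$ the Cauchy transform, let
\[
R_n=\partial\mathcal T(\chi\epsilon_n)+\tfrac k2\mathcal T(\chi\epsilon_n).
\]
Then $h_n=(\partial u_n)^2-R_n$ is holomorphic in $D$. We have $R_n\to0$ as distributions, and $\int_D|R_n|^{1/2}\to0$ by (A2). The Cauchy--Schwarz inequality gives $\int_D|(\partial u_n)^2-(\partial u)^2|^{1/2}\to0$. Therefore $\int_D|h_n-(\partial u)^2|^{1/2}\to0$.

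Since $|h_n-h_m|^{1/2}$ is subharmonic, $h_n$ converges locally uniformly in $D$. It follows that $(\partial u)^2$ agrees almost everywhere with a holomorphic function $h$ on $\mathbb R\times S^1$, and that $(\partial u_n)^2\to h$ as distributions.

Now $|h|^{1/2}=\frac12|\nabla u|$ is subharmonic, so \eqref{bounds} gives $|h|\leq Ce^{|t|/2}$. Expanding $h$ in powers of $e^w$, we see that it is constant. By \eqref{stress}, \eqref{poho} and \eqref{mass}, $\oint(\partial u_n)^2\to-\pi/2$ in $L^1_{\rm loc}(dt)$. Hence $h=-\frac14$, which means that
\[
u_t=0,\qquad u_\theta=\pm1\quad\text{almost everywhere.}
\]

\emph{Counting the corners.} The function $u$ depends only on $\theta$, and $u''$ is a finite measure by \eqref{bounds}. Thus $u$ is piecewise linear with slopes $\pm1$. Being periodic, it has $2\nu$ corners for some integer $\nu\geq1$, and $u''$ has total variation $4\nu$. Put $d_n=B(a_n+1)-B(a_n)$, which is bounded. Lower semicontinuity and \eqref{B} give
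\[
4\nu\leq\liminf\int_{Z_0}|\Delta u_n|\leq\liminf\frac{M(a_n+1)-M(a_n)}{\beta_n}=4\liminf d_n .
\]

\emph{The amplitude.} Suppose that $b>0$ and fix $\delta>0$. The part of $Z_0$ where $|\varphi(a_n+t,\theta)|>(k+\delta)a_n$ has area at most
\[
2e^{k}e^{-\delta a_n}\left[M(a_n+1)-M(a_n)\right]\longrightarrow0 .
\]
Since $a_n/\beta_n\to\pi/(2kb)$, the constants $c_n$ are bounded and may be taken to be zero, and $|u|\leq\pi/(2b)$. Each of the $2\nu$ linear pieces of $u$ then has length at most $\pi/b$. Their lengths add up to $2\pi$, so $\nu\geq b$.

If $\nu=b$, every piece runs between $-\pi/(2\nu)$ and $\pi/(2\nu)$. Thus $u=\frac\pi{2\nu}\Lambda(\nu(\theta-\theta_0))$. Multiplying by $\beta_n/a_n\to2k\nu/\pi$ proves the last claim.
\end{proof}

\subsection{Quantization of the Action}

Lemma \ref{lem:limit} says that at regular points the slope of $B$ is asymptotically at least $B/t$ rounded up to a positive integer. We now integrate this information.

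\begin{lemma}
\label{lem:avg}
Let $q>1$, $T_n\to\infty$ and $I_n=[T_n,qT_n]$, and suppose that $B(qT_n)\leq C_0T_n$.
\begin{enumerate}
\item[(i)] For $K\geq C_0$, the points of $I_n$ that are not $K$-regular have measure at most $16C_0T_n/K+o(T_n)$.
\item[(ii)] Let $m$ be a positive integer. If $m=1$, or if $\liminf_n\inf_{I_n}B(t)/t>m-1$, then
\[
B(qT_n)-B(T_n)\geq(m-o(1))(q-1)T_n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F(a)=\int_{I_n}e^{-|a-s|/8}dB(s)$ has integral at most $16C_0T_n$. For $a,s\in I_n$ we have $|B(s)-B(a)|\leq e^{|s-a|/8}F(a)$. So every $a\in I_n$ with $F(a)\leq K$, at distance at least $\sqrt{qT_n}$ from the endpoints, is $K$-regular. Markov's inequality gives (i).

For fixed $K$, we have $B(a+1)-B(a)\geq m-o(1)$ uniformly over the $K$-regular points of $I_n$. Otherwise a subsequence would contradict lemma \ref{lem:limit}. Since $B$ is increasing,
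\begin{equation}
B(qT_n)-B(T_n)\geq\int_{T_n}^{qT_n-1}\left[B(a+1)-B(a)\right]da ,
\label{integrate}
\end{equation}
and the integrand is non-negative. Use (i), and let first $n\to\infty$ and then $K\to\infty$.
\end{proof}

We can now state the result for the reduced theory. For a positive integer $N$, let
\begin{equation}
\delta_N(a)=\min_{\theta_0}\int_0^1dt\oint\left|\frac{\varphi(a+t,\theta)}a-k\Lambda\big(N(\theta-\theta_0)\big)\right| .
\end{equation}

\begin{theorem}
\label{thm:reduced}
For every $k>0$ and every smooth solution of \eqref{shg},
\begin{equation}
\lim_{t\to\infty}\frac{M(t)}{t^2}=\frac{4k}\pi N^2\qquad\text{for some }N\in\{0,1,2,\dots,\infty\}.
\end{equation}
We have $N=0$ if and only if $M$ is bounded. If $1\leq N<\infty$, then for every $\varepsilon>0$ the set of $a$ with $\delta_N(a)>\varepsilon$ has density zero as $a\to\infty$.
\end{theorem}

\begin{proof}
We may assume that $M$ is unbounded. Let $b=\liminf B(t)/t$. If $b=\infty$, then $N=\infty$ by \eqref{B}, so assume that $b$ is finite.

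\emph{The lower limit is a positive integer.} Let $m$ be the smallest positive integer with $m\geq b$. Choose $T_n\to\infty$ with $B(2T_n)/(2T_n)\to b$. Since $B(T_n)\geq(b-o(1))T_n$, lemma \ref{lem:avg} with $q=2$ gives $2b\geq b+m$. Hence $b=m$, and we call this integer $N$.

\emph{The limit exists.} Suppose that $\limsup B(t)/t>N$. Choose $N<c<c'<N+1$ with $c'$ below this upper limit. There are $\tau_n\to\infty$ with $B(\tau_n)=c'\tau_n$. Let $s_n$ be the first point after $\tau_n$ with $B(s_n)=cs_n$, and put $q=c'/c$ and $T_n=s_n/q$.

Monotonicity of $B$ gives $T_n\geq\tau_n$. Therefore $B(t)/t\geq c>N$ on $[T_n,qT_n]$, and
\[
B(qT_n)-B(T_n)\leq c(q-1)T_n .
\]
This contradicts lemma \ref{lem:avg} with $m=N+1$. So $B(t)/t\to N$, and \eqref{B} gives the limit of $M/t^2$.

\emph{The profile.} Fix $\varepsilon$ and a large $K$. By lemma \ref{lem:limit}, $B(a+1)-B(a)\geq N-o(1)$ at $K$-regular points. Along a sequence of such points with $\delta_N(a)>\varepsilon$, the case $\nu=N$ is excluded, so there the bound improves to $N+1-o(1)$.

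Insert these bounds in \eqref{integrate} on $[T,2T]$, where the left side is $NT+o(T)$. Together with lemma \ref{lem:avg}(i), this shows that $\delta_N>\varepsilon$ on a subset of measure at most $CT/K+o(T)$, with $C$ independent of $K$. As $K$ is arbitrary, this set has density zero.
\end{proof}

\subsection{Return to the Initial Formulation}

By \eqref{AM}, the limit of $A(r)/\ln^2r$ is half that of $M(t)/t^2$. If $M$ is bounded, the action is finite and the singularity is removable by (A3). The converse is immediate. Together with \eqref{cauchy}, this covers every isolated singularity.

\begin{theorem}
\label{thm:sigma}
Let $X$ be a solution on a punctured disc that is not self-dual. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $Q$ has a pole of order at least three or an essential singularity, and $\liminf_{r\to0}rA(r)>0$.
\item[(b)] $Q$ has a double pole with coefficient $c_2$, and $A(r)\geq4\pi|c_2|\ln(r_1/r)$.
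\item[(c)] $Q$ has the form \eqref{regular}, and $A(r)/\ln^2r\to2kN^2/\pi$ for some $N\in\{0,1,\dots,\infty\}$. The solution extends smoothly to the origin if and only if $N=0$.
\end{enumerate}
\end{theorem}

Only cases (a) and (b) allow a non-removable singularity with $A=o(\ln^2r)$ as far as $Q$ is concerned, and (a) is too costly. Hence every such singularity of a non-self-dual solution has the double pole of a meron.

\section{Construction of Solutions with Quantized Action}
\label{sec:constr}

We will find a positive solution on a strip that vanishes on both sides, and then reflect it. By lemma \ref{lem:ang}, it is singular as soon as $H$ is positive somewhere. We enforce this by a normalization at $t=0$.

\subsection{The Truncated Problem}

Fix $\kappa>0$ and let $\Pi=\mathbb R\times(0,\pi)$ and $\rho(t)=\frac12e^{-\kappa|t|}$. For $T\geq2$, let $\rho_T$ equal $\rho$ for $|t|<T$ and zero elsewhere. For bounded $f$ with compact support, let $\mathcal Gf$ be the bounded solution of $-\Delta v=f$ in $\Pi$ with $v=0$ on $\partial\Pi$. It is $C^1$ up to the boundary and decays, with its gradient, as $|t|\to\infty$.

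Let $\mathcal C$ be the cone of continuous non-negative functions on $[-T,T]\times[0,\pi]$ that are even in $t$, symmetric under $\theta\to\pi-\theta$, and non-decreasing in $\theta$ on $[0,\pi/2]$. For $s\in[0,2]$ and $\tau\in[0,1]$, define
\begin{equation}
\mathcal F_{s,\tau}(\varphi)=s\cosh t\,\sin\theta+\tau\,\mathcal G(\rho_T\sinh\varphi).
\label{map}
\end{equation}
This is a compact continuous family of maps of $\mathcal C$ into itself. Only the monotonicity in $\theta$ needs comment. For $v=\mathcal G(\rho_T\sinh\varphi)$ and $0<c\leq\pi/2$, the function $v(t,2c-\theta)-v(t,\theta)$ is bounded and superharmonic on $0<\theta<c$, and non-negative on the boundary. Hence it is non-negative.

We extend each fixed point to $\Pi$ by the right side of \eqref{map}. It then solves $\Delta\varphi+\tau\rho_T\sinh\varphi=0$. For $t\geq0$, define
\begin{equation}
\tilde H(t)=\int_0^\pi\left[\tfrac12\varphi_\theta^2-\tfrac12\varphi_t^2-\tau\rho_T(\cosh\varphi-1)\right]d\theta .
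\end{equation}
Away from $t=T$, its derivative is $\kappa\tau\rho_T\int(\cosh\varphi-1)\,d\theta\geq0$, and its jump at $t=T$ is non-negative. So $\tilde H$ is non-decreasing.

At $t=0$ we have $\varphi_t=0$. Wirtinger's inequality $\int\varphi_\theta^2\geq\int\varphi^2$, and the bound $\cosh\varphi-1\leq\frac35\varphi^2$ for $|\varphi|\leq1$, give
\begin{equation}
0<\varphi(0,\pi/2)\leq1\quad\Longrightarrow\quad\tilde H(0)>0 .
\label{positive}
\end{equation}

\begin{lemma}
\label{lem:apriori}
For $1\leq L\leq T$, every fixed point of $\mathcal F_{s,1}$ with $\varphi(0,\pi/2)\leq1$ obeys $\varphi\leq C(L)$ for $|t|\leq L$. The constant does not depend on $s$ or $T$.
\end{lemma}

\begin{proof}
Put $f=\rho_T\sinh\varphi$ and $y(t)=\int_0^\pi\varphi\sin\theta\,d\theta$. Then
\[
y-y''=\int_0^\pi f\sin\theta\,d\theta\geq0,\qquad y(0)\leq2,\qquad y'(0)=0,
\]
so $0\leq y\leq2\cosh t$. Multiply the equation for $y$ by $\cos(t-a)$ and integrate by parts on $|t-a|<\pi/2$. The boundary terms have a favourable sign, and we get
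\begin{equation}
\iint_{|t-a|<\pi/2}f\cos(t-a)\sin\theta\;\leq\;2\int_{|t-a|<\pi/2}y\cos(t-a)=:2Y(a).
\label{test}
\end{equation}
Both $f$ and $\sin\theta$ are symmetric and increase towards $\theta=\pi/2$. Chebyshev's integral inequality therefore gives
\begin{equation}
\int_0^\pi f\,d\theta\leq\frac\pi2\int_0^\pi f\sin\theta\,d\theta .
\label{cheb}
\end{equation}
Since $e^\varphi\leq1+2\sinh\varphi$, these estimates bound the integral of $e^\varphi$ over $|t|<\min(T,L+1)$ by a constant depending only on $L$.

For $v=\mathcal Gf$, the function $v(2T-t,\theta)-v(t,\theta)$ is bounded and superharmonic for $t>T$, and it vanishes on the boundary of that region. Hence
\[
\varphi(t,\theta)\leq\varphi(2T-t,\theta)+2\cosh t\qquad\text{for }t>T .
\]
So in all cases the integral of $e^\varphi$ over $|t|<L+1$ is bounded in terms of $L$.

The equation has the form $-\Delta\varphi=Ve^\varphi$ with $V=\frac12\rho_T(1-e^{-2\varphi})\in[0,1]$, and $\varphi\geq0$. By (A4), $\varphi$ is uniformly bounded on the segment $[-L,L]\times\{\pi/2\}$. Monotonicity in $\theta$ finishes the proof.
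\end{proof}

Now consider the bounded, relatively open subset of $\mathcal C$
\[
U=\{\varphi\in\mathcal C:\ \max\varphi<C(T)+1,\ \ \varphi(0,\pi/2)<1\}.
\]
For $s=0$ and any $\tau$, the only fixed point in $\bar U$ is zero. Indeed, any other is strictly positive in $\Pi$, so $\tilde H(0)>0$ by \eqref{positive}. But $\tilde H$ is non-decreasing and, for $s=0$, tends to zero at infinity.

The homotopy in $\tau$ then shows that $\mathcal F_{0,1}$ has index one in $U$; see (A5). The map $\mathcal F_{2,1}$ has no fixed point in $\bar U$, because its values are at least $2$ at $(0,\pi/2)$. Hence some $\mathcal F_{s,1}$ has a fixed point $\varphi_T$ on $\partial U$. By lemma \ref{lem:apriori}, it must obey
\begin{equation}
\varphi_T(0,\pi/2)=1 .
\end{equation}

\subsection{Removal of the Truncation}

By lemma \ref{lem:apriori} and elliptic estimates, a sequence of the $\varphi_T$ with $T\to\infty$ converges in $C^1_{\rm loc}(\bar\Pi)$. The limit $\varphi\geq0$ solves $\Delta\varphi+\rho\sinh\varphi=0$ and vanishes on $\partial\Pi$. It has the same symmetries and monotonicity, and $\varphi(0,\pi/2)=1$. Its function $\tilde H$, defined with $\rho$ in place of $\tau\rho_T$, is non-decreasing, and $\tilde H(0)>0$ by \eqref{positive}.

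Extend $\varphi$ to an odd $2\pi$-periodic function of $\theta$. For $t>0$, and up to a shift of $t$, this is a smooth solution of \eqref{shg} with $k=\kappa$. Its function $H$ equals $2\tilde H-2\pi\rho$, which is positive for large $t$. By lemma \ref{lem:ang} and theorem \ref{thm:reduced}, it has $N\geq1$.

Inequalities \eqref{test} and \eqref{cheb} hold for the limit, with $f=\rho\sinh\varphi$. The weight $\cos(t-a)\sin\theta$ has total integral $4$. So for $a\geq2$, Jensen's inequality in \eqref{test} gives
\[
4\rho(a+\pi/2)\sinh\left(Y(a)/4\right)\leq2Y(a),
\]
whence $Y(a)=O(a)$. Using \eqref{test} and \eqref{cheb} again, the mass in $|t-a|<1$ is $O(a)$. Thus $M=O(t^2)$ and $N$ is finite.

Since $\varphi\geq0$ for $0<\theta<\pi$, the limiting triangular wave of theorem \ref{thm:reduced} is non-negative on an interval of length $\pi$. This forces $N=1$.

Finally, let $k>0$ and an integer $N\geq1$ be given. Take $\kappa=k/N$ and $e^{\kappa t_1}=N^2/2$, and put
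\begin{equation}
\varphi_N(t,\theta)=\varphi(Nt+t_1,N\theta).
\end{equation}
This function solves \eqref{shg} for large $t$ and is odd in $\theta$. Its mass is asymptotic to
\[
N\cdot\frac{4\kappa}\pi(Nt)^2=\frac{4k}\pi N^2t^2 .
\]

\subsection{Inversion of the Reduction}

Solve \eqref{frame} on the half-plane covering the half-cylinder, with $\varphi=\varphi_N$ and $d\zeta=e^{-kw/2}dw$. It remains to check that the solution is single-valued.

The reflection $\theta\to-\theta$ fixes $dx$ and reverses the signs of $dy$ and $\varphi_N$. Hence it preserves $\eta_1$, $\eta_2$ and $\omega$. When $k$ is an even integer, these forms are $2\pi$-periodic, so the reflection $\theta\to2\pi-\theta$ preserves them too.

The frame composed with either reflection solves the same linear system, and it agrees with the original frame on the fixed line. The frame is therefore invariant under both reflections, and so it is $2\pi$-periodic. With $z=e^{-w}$, we have proved the following.

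\begin{theorem}
\label{thm:exist}
For every $k>0$, every positive integer $N$ occurs in theorem \ref{thm:reduced}. For every even $k\geq2$ and every positive integer $N$, there is a single-valued solution of the sigma model on a punctured disc with
\begin{equation}
Q=\tfrac14z^{k-2},\qquad A(r)=\left(\frac{2k}\pi N^2+o(1)\right)\ln^2r .
\end{equation}
\end{theorem}

In particular, the growth condition $A=o(\ln^2r)$, under which case (c) of theorem \ref{thm:sigma} gives a removable singularity, cannot be weakened to $A=O(\ln^2r)$.

\section{Solutions on the Whole Plane}
\label{sec:global}

We regard the point at infinity as one of the possible singular points, and we define $A(r)$ at each of them in a local coordinate. By \eqref{dict}, two non-self-dual solutions have the same $|Q|$ and $\varphi$ exactly when they have the same densities of action and of topological charge. In that case we say that they have the same counterpart.

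\begin{theorem}
\label{thm:global}
Let $X$ be a solution on the Riemann sphere minus finitely many points, with $A(r)=o(\ln^2r)$ at each of them. Suppose that $X$ is not self-dual.
\begin{enumerate}
\item[(i)] The non-removable singularities are exactly the double poles of $Q\,dz^2$, and there are at least two of them.
\item[(ii)] Up to rotations, only finitely many solutions on the same punctured sphere have the same counterpart as $X$.
\end{enumerate}
In particular, a solution with $A(r)=o(\ln\frac1r)$ at all its singular points is self-dual.
\end{theorem}

\begin{proof}
By theorem \ref{thm:sigma}, at each point either $Q\,dz^2$ has a double pole, or $X$ extends smoothly and $Q\,dz^2$ is regular. A non-zero meromorphic quadratic differential on the sphere has four more poles than zeros, counted with multiplicity. This proves (i). The last statement follows from (i) and case (b) of theorem \ref{thm:sigma}.

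For (ii) we use the large spectral parameter argument of Hitchin \cite{Hitchin}; compare the finiteness theorem for constant mean curvature surfaces in \cite{ST}. A solution with the same counterpart has $Q'=\lambda^2Q$ for a constant $\lambda$ with $|\lambda|=1$. By \eqref{frame}, it is determined by $\lambda$ up to a rotation.

Near a double pole there is a coordinate $e^{-w}$ in which $Q\,dz^2=\frac14\alpha^2dw^2$, with $\alpha\neq0$. Along a circle of constant $t$, the new solution obeys \eqref{frame} with the same $\omega$ and
\[
dx=\tfrac i2\left(\lambda\alpha-\lambda^{-1}\bar\alpha\right)d\theta,\qquad
dy=\tfrac12\left(\lambda\alpha+\lambda^{-1}\bar\alpha\right)d\theta .
\]
The monodromy of this system is holomorphic in $\lambda\in\mathbb C\setminus\{0\}$. It must equal the identity if the solution is single-valued.

The coefficient of $\lambda$ in the system has the constant eigenvalues $\pm\alpha/2$ and $0$, because $\cosh^2\frac\varphi2-\sinh^2\frac\varphi2=1$. Its eigenvectors can be chosen smooth and periodic in $\theta$. In their basis the system becomes
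\[
\frac{d\Psi}{d\theta}=\left[\tfrac12\lambda\alpha\,\mathrm{diag}(1,0,-1)+O(1)\right]\Psi,\qquad\lambda\to\infty .
\]
For $\lambda\alpha$ large and positive, the cone $|\Psi_1|^2\geq|\Psi_2|^2+|\Psi_3|^2$ is invariant, and $|\Psi_1|$ increases strictly along non-zero solutions in it. So the monodromy is not identically the identity. It can then equal the identity at only finitely many points of the unit circle.
\end{proof}

The two elliptic solutions paired in \cite{Pastras} correspond locally to $\lambda=1$ and $\lambda=i$. There they are compared after separate conformal transformations, whereas (ii) compares solutions on the same punctured plane.

\section{Discussion}
\label{sec:disc}

We have used Pohlmeyer reduction to study arbitrary isolated singularities of the Euclidean $O(3)$ model. Our conclusions are the following.

Instantons were known to be the only finite action solutions, and to have no counterpart. Self-duality is in fact forced by any sub-logarithmic bound on the action. This is sharp, since the elliptic solutions have an arbitrarily small coefficient in front of the logarithm.

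Among solutions that have a counterpart, merons and elliptic solutions are representative of all singularities with action $o(\ln^2r)$, in the sense that all of these have a double pole in $T_{zz}$. On the whole plane there are at least two such points, and the reduction is finite-to-one.

At order $\ln^2r$ a new class of singularities appears, which the stress-energy tensor of the sigma model does not detect. They are detected by the sign of the quantity $H$ of the reduced theory. Unlike the coefficient of the logarithm, the coefficient of $\ln^2r$ is quantized. The integer $N$ counts the teeth of the counterpart. For $k=2$, theorem \ref{thm:reduced} is a statement about the equation $\Delta\varphi+\sinh\varphi=0$ in a punctured disc: the integral of $\cosh\varphi$ outside radius $r$ is bounded, or asymptotic to $\frac8\pi N^2\ln^2r$, or of higher order than $\ln^2r$.

The gap depends on the target space. The map $z\mapsto(\mathrm{Re}\,z-\ln|z|,\arg z)$ into a flat square torus is harmonic and has $Q=\frac14-\frac1{2z}$, but its action is logarithmic.

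Three questions are not settled here. For odd $k$, our examples solve the reduced theory, but we have not obtained single-valued solutions of the sigma model from them. We do not know whether $N=\infty$ occurs. Finally, the solutions of theorem \ref{thm:exist} are defined on a punctured disc, and we have not constructed such singularities within a solution on the whole plane.

\appendix
\section{Useful Results from Analysis}

\begin{enumerate}
\item[(A1)] If $u_n$ and $\Delta u_n$ are bounded in $L^1_{\rm loc}$ on a planar domain, then $u_n$ is precompact in $W^{1,1}_{\rm loc}$. This follows by splitting $u_n$ locally into a harmonic function and a logarithmic potential.

\item[(A2)] The Cauchy transform $\mathcal Tf=f*\frac1{\pi w}$ obeys $\bar\partial\mathcal Tf=f$ and maps $L^1$ continuously to $L^1_{\rm loc}$. The Beurling transform $\partial\mathcal T$ is of weak type $(1,1)$ \cite{Stein}. Hence $\int_D|\partial\mathcal Tf|^{1/2}\leq C_D\|f\|_{L^1}^{1/2}$ for smooth compactly supported $f$ and bounded $D$.

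\item[(A3)] A smooth harmonic map from a punctured disc to a compact manifold, with finite energy, extends smoothly to the disc \cite{SU}.

\item[(A4)] Let $-\Delta u_n=V_ne^{u_n}$ in a bounded planar domain, with $0\leq V_n\leq C$ and $\int e^{u_n}\leq C$. Then a subsequence is either locally bounded, or tends to $-\infty$ locally uniformly outside a finite set \cite[Theorem 3]{BM}. For $u_n\geq0$, only the first case is possible.

\item[(A5)] Let $U$ be a bounded, relatively open subset of a closed convex cone $\mathcal C$ in a Banach space. Compact continuous maps $\bar U\to\mathcal C$ with no fixed point on $\partial U$ have an integer index. It equals one for a constant map with value in $U$, and it vanishes if there is no fixed point in $\bar U$. It is invariant under compact homotopies with no fixed point on $\partial U$ \cite{Amann}.
\end{enumerate}

\end{document}
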